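\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gis}{\mathbf{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\toloc}{\xrightarrow{\mathrm{loc}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Greedy maximal independent sets without growth assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
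\maketitle

\begin{abstract}
Krivelevich, M\'esz\'aros, Michaeli and Shikhelman proved a law of large numbers for the size of the random greedy maximal independent set in locally convergent graph sequences of subfactorial path growth.
We show that local convergence alone suffices, and that the greedy set is uniquely defined on every unimodular random graph.
For every graph with $n\ge2$ vertices and $m$ edges we bound the variance of its size by $(1-2/n)^2m$; this is sharp, and was known only for triangle-free graphs.
When the average degree converges to the finite mean degree of the limit, we prove a central limit theorem and determine exactly when it is degenerate.
We end by showing that for $3$-uniform hypergraphs local convergence alone does not suffice.
\end{abstract}

\section{Introduction}\label{sec:intro}
The \defn{random greedy algorithm} goes through the vertices of a finite graph $G$ in a uniformly random order, and accepts each vertex that has no previously accepted neighbour.
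Its output is a maximal independent set $\gis(G)$.
We write $X(G)=|\gis(G)|$, and call $\iota(G)=X(G)/|V(G)|$ the \defn{greedy independence ratio}.

The asymptotics of this ratio were at first found one family at a time: for paths by Flory~\cite{Flo39}, for binomial random graphs by McDiarmid~\cite{McD84}, for random regular graphs by Wormald~\cite{Wor95}, and for random graphs with given degrees in~\cite{BJM17,BJL17}.
Krivelevich, M\'esz\'aros, Michaeli and Shikhelman~\cite{KMMS} gave a general explanation.
Their main theorem \cite[Theorem~1.2]{KMMS} states that if $G_n$ converges locally to a random rooted graph $(U,\rho)$ and has \emph{subfactorial path growth}, then $\iota(G_n)$ concentrates around a constant $\iota(U,\rho)$.
For a convergent sequence, the growth assumption means that the expected number of paths of length at most $r$ starting at $\rho$ is $o(r!)$.

This assumption excludes every limit whose degree has infinite variance, and so, for instance, the Barab\'asi--Albert graph.
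It is used in~\cite{KMMS} to rule out long paths along which the arrival times decrease.
Even the definition of $\iota(U,\rho)$ given there requires \emph{nonexplosive growth}, namely, that almost surely only finitely many vertices can be reached from $\rho$ along such paths.
There are local limits for which this fails (see Section~\ref{sec:explosive}).

\subsection{Our results}
We show that neither assumption is needed.
The first step is to make sense of the algorithm on an arbitrary local limit.

All our graphs are simple and locally finite.
A \defn{random labelling} $\sigma=(\sigma_v)$ assigns to the vertices independent exponential variables of mean $1$, regarded as arrival times.
For a vertex set $J$ let
\[
 \Phi(J)=\{v:\ v\text{ has no neighbour }u\in J\text{ with }\sigma_u<\sigma_v\}.
\]
A \defn{greedy set} is a fixed point of $\Phi$.
Any greedy set is a maximal independent set, and in a finite graph the only one is $\gis(G)$.
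Put $J_0=\varnothing$ and $J_{r+1}=\Phi(J_r)$.
Since $\Phi$ reverses inclusions,
\begin{equation}\label{eq:squeeze}
 J_0\subseteq J_2\subseteq J_4\subseteq\dots\subseteq J_5\subseteq J_3\subseteq J_1,
\end{equation}
and every greedy set lies between the even and the odd terms.
This iteration is the parallel greedy algorithm, which after $r$ rounds has accepted $J_{2r}$ and rejected the complement of $J_{2r+1}$.
Recall that every local limit of finite graphs is unimodular; the definitions are given in Section~\ref{sec:local}.

\begin{theorem}\label{thm:unique}
Let $(U,\rho)$ be a unimodular random rooted graph with a random labelling.
Then almost surely $\bigcup_r J_{2r}=\bigcap_r J_{2r+1}$.
In particular, $U$ has a unique greedy set $\gis(U)$, and the parallel algorithm decides each vertex after finitely many rounds.
\end{theorem}

We may therefore define $\iota(U,\rho)=\pr[\rho\in\gis(U)]$.
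This agrees with the definition in~\cite{KMMS} under nonexplosive growth, because a greedy set restricts to a greedy set on any vertex set that contains all earlier neighbours of its members.
From now on $G_n$ has $n$ vertices, where $n$ ranges over an infinite set of integers.
Here is our main result.

\begin{theorem}\label{thm:main}
Let $G_n$ be (possibly random) graphs with $G_n\toloc(U,\rho)$. Then
\[
 \E[\iota(G_n)]\to\iota(U,\rho)\qquad\text{and}\qquad \iota(G_n)-\E[\iota(G_n)\mid G_n]\to0\ \text{ in }L^2.
\]
If the graphs are deterministic, or more generally converge locally in probability, then $\iota(G_n)\to\iota(U,\rho)$ in $L^2$.
\end{theorem}

The distinction made in the last sentence has nothing to do with growth, and is needed in \cite[Theorem~1.2]{KMMS} as well.
If a fair coin decides whether $G_n$ is edgeless or a perfect matching, then $G_n$ converges locally, but $\iota(G_n)$ equals $1$ or $1/2$ with equal probabilities.

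\subsubsection{Fluctuations}
The concentration in Theorem~\ref{thm:main} comes from an inequality that holds for all finite graphs.

\begin{theorem}\label{thm:var}
Every graph $G$ on $n\ge2$ vertices satisfies
\[
 \Var X(G)\le\Bigl(1-\frac2n\Bigr)^2e(G).
\]
Equality holds if and only if $G$ is edgeless or is the star $K_{1,n-1}$.
\end{theorem}

Thus $\iota(G_n)$ is concentrated whenever $e(G_n)=o(n^2)$.
This range cannot be enlarged, as $\iota(K_{a,2a})$ equals $1/3$ with probability $1/3$ and $2/3$ otherwise.
More generally, $\Var X(K_{a,b})=ab(a-b)^2/(a+b)^2$, so the bound is asymptotically attained whenever $a=o(b)$.

When the average degree is bounded, Theorem~\ref{thm:var} gives fluctuations of order at most $\sqrt n$.
Our next result says that they are Gaussian, provided that no positive density of edges is lost in the limit.

\begin{theorem}\label{thm:clt}
Let $G_n$ be deterministic graphs with $G_n\toloc(U,\rho)$ and $2e(G_n)/n\to\E[d(\rho)]<\infty$.
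Then there is $s\ge0$, depending only on the law of $(U,\rho)$, such that
\[
 \frac{\Var X(G_n)}{n}\to s^2\qquad\text{and}\qquad
 \frac{X(G_n)-\E[X(G_n)]}{\sqrt n}\xrightarrow{\ d\ }\mathcal N(0,s^2).
\]
Moreover, $s>0$ if and only if, with positive probability, $U$ has maximal independent sets $M,M'$ with $|M\sm M'|<|M'\sm M|<\infty$.
\end{theorem}

A formula for $s$ is given in~\eqref{eq:s}.
It would not be enough to assume that the average degree is bounded: if $G_n$ consists of $K_{a,2a}$ with $a=\lfloor\sqrt n\rfloor$ together with isolated vertices, then the limiting law is supported on two points.
By compactness we also obtain a statement that does not mention limits.

\begin{corollary}\label{cor:clt}
Let $G_n$ be deterministic graphs in which the degrees of a uniformly chosen vertex form a uniformly integrable sequence.
If $\Var X(G_n)=\Omega(n)$, then $X(G_n)$ is asymptotically normal.
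\end{corollary}

\subsubsection{Hypergraphs}
On a hypergraph, the algorithm accepts a vertex unless this would complete a hyperedge.
It is observed in~\cite{KMMS} that the theorem proved there carries over to this setting.
Here, in contrast with graphs, some assumption beyond local convergence is unavoidable.

\begin{proposition}\label{prop:hyper}
There is a locally convergent sequence of $3$-uniform hypergraphs $H_K$ such that $\E[\iota(H_K)]>0.9$ for all even $K\ge2$ and $\E[\iota(H_K)]<0.6$ for all odd $K$.
\end{proposition}

\subsubsection{Comparison with previous work}
For bounded degrees, Penrose and Sudbury~\cite{PS05} constructed the process on infinite graphs, and they and Gamarnik and Goldberg~\cite{GG10} bounded the variance by $O(n)$.
The closest result to Theorem~\ref{thm:var} is due to Shaikh~\cite{Sha26}, who recently proved it for triangle-free graphs and left the general case unsettled.
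We follow Shaikh's induction on the first vertex, including the edge count and the treatment of equality.
In that induction triangles cause a deficit, and our contribution is to pay for it.

To do so we sharpen a theorem of Censor-Hillel, Haramaty and Karnin~\cite{CHK16}, by which deleting one vertex changes $\gis(G)$ in at most one vertex in expectation.
Their theorem also gives a second route to the convergence of $\E[\iota(G_n)]$, by deleting the vertices of large degree, although this route does not yield Theorem~\ref{thm:unique}.
A related form of locality is the bound of Yoshida, Yamamoto and Ito~\cite{YYI12} on the average query complexity in terms of the average degree.
The idea of balancing the creation of discrepancies against their destruction, which underlies Lemma~\ref{lem:delete}, appears in the potential arguments of~\cite{BBDFL26,DMM26}.
The strategy of comparing two extremal solutions of a recursion by mass transport, which we use for Theorem~\ref{thm:unique}, is familiar from the work of Bordenave, Lelarge and Salez on matchings and spanning subgraphs~\cite{BLS13,Sal11}.

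Penrose and Sudbury \cite[Theorems~7, 9 and~10]{PS05} proved a central limit theorem for graphs of bounded degree, with a rate, and gave a sufficient condition for the variance to be linear.
We borrow their use of blocking sets.
There are also central limit theorems for binomial random graphs~\cite{BJS17} and uniform random trees~\cite{Pan20}, in which the randomness of the graph contributes to the fluctuations.
We know of no earlier one for general graphs with unbounded degrees.

\subsection{Organisation of the paper}
Section~\ref{sec:local} recalls local convergence and proves Theorem~\ref{thm:unique}.
In Section~\ref{sec:conc} we study the effect of deleting vertices, and deduce Theorems~\ref{thm:var} and~\ref{thm:main}.
Section~\ref{sec:clt} shows that this effect is typically confined to a bounded distance, and proves Theorem~\ref{thm:clt}.
Examples beyond the scope of~\cite{KMMS} are given in Section~\ref{sec:app}, and Proposition~\ref{prop:hyper} is proved in Section~\ref{sec:hyper}.
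Section~\ref{sec:open} lists some questions.

\section{Local convergence}\label{sec:local}
Let $B_G(v,r)$ be the ball of radius $r$ around $v$, rooted at $v$, and let $\rho_n$ be a uniform vertex of $G_n$.
We say that $G_n$ \defn{converges locally} to a random connected rooted graph $(U,\rho)$, and write $G_n\toloc(U,\rho)$, if for every $r$ the law of $B_{G_n}(\rho_n,r)$ tends to that of $B_U(\rho,r)$.
The convergence is \defn{in probability} if the conditional law given $G_n$ tends to this limit in probability.
A function of a rooted (labelled) graph is \defn{local} if it depends only on the (labelled) ball of some fixed radius.
There are countably many unlabelled balls, so expectations of bounded local functions converge.
For example, the indicator of $v\in J_r$ is local.

We call $(U,\rho)$ \defn{unimodular} if it satisfies the mass transport principle
\begin{equation}\label{eq:mtp}
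 \E\sum_{v}F(U,\rho,v)=\E\sum_{v}F(U,v,\rho)
\end{equation}
for every nonnegative measurable isomorphism-invariant function $F$.
Local limits of finite graphs are unimodular~\cite{BS01,AL07}.
Taking $F(U,u,v)=q(U,v)$ gives the standard fact that, for $q\ge0$,
\begin{equation}\label{eq:root}
 q(U,\rho)=0\text{ a.s.}\quad\Longrightarrow\quad\text{a.s. }q(U,v)=0\text{ for all }v.
\end{equation}

Write $\sigma\wedge t=(\min\{\sigma_w,t\})_w$ for the information available just before time $t$.
The following lemma expresses that each vertex arrives at rate $1$.

\begin{lemma}\label{lem:rate}
Fix a graph and a vertex $u$, and let $Z_t\ge0$ be a measurable function of $t$ and $\sigma\wedge t$.
Then $\E[Z_{\sigma_u}]=\int_0^\infty\E[Z_t\one_{\sigma_u\ge t}]\,dt$.
\end{lemma}
\begin{proof}
Fix all labels other than $\sigma_u$.
On the event $\sigma_u\ge t$, the variable $Z_t$ takes a value $z(t)$ that does not depend on $\sigma_u$.
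Both sides then equal $\int_0^\infty z(t)e^{-t}\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We first work in a fixed graph.
Let $J^-=\bigcup_rJ_{2r}$ and $J^+=\bigcap_rJ_{2r+1}$, so that $J^-\subseteq J^+$.
On any finite set of vertices the even and the odd terms of~\eqref{eq:squeeze} are eventually constant.
Since degrees are finite, it follows that $\Phi(J^-)=J^+$ and $\Phi(J^+)=J^-$.
Define
\[
 L_t^{\pm}=\{v:\ \sigma_v\ge t,\text{ and $v$ has no neighbour $u\in J^{\mp}$ with $\sigma_u<t$}\}.
\]
Then $v\in J^\pm$ if and only if $v\in L^\pm_{\sigma_v}$.
By induction on $r$, the set $\{u\in J_r:\sigma_u<t\}$ is a function of $t$ and $\sigma\wedge t$, and hence so are the sets $L_t^\pm$.

A vertex $v$ lies outside $J^+$ exactly when it has an earlier neighbour in $J^-$.
The earliest such neighbour is the unique $u\sim v$ for which $u\in L^-_{\sigma_u}$ and $v\in L^+_{\sigma_u}$.
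The same holds with the signs exchanged.
So, by Lemma~\ref{lem:rate},
\begin{equation}\label{eq:flux}
 \pr[v\notin J^\pm]=\sum_{u\sim v}\int_0^\infty\pr[u\in L^\mp_t,\ v\in L^\pm_t]\,dt .
\end{equation}

Now let $F(U,u,v)=\one_{u\sim v}\int_0^\infty\pr[u\in L_t^-,\ v\in L_t^+\mid U]\,dt$.
By~\eqref{eq:flux}, the expected mass received by $\rho$ is $\pr[\rho\notin J^+]$, and the expected mass sent by $\rho$ is $\pr[\rho\notin J^-]$.
These are equal by~\eqref{eq:mtp}, so $\pr[\rho\in J^+\sm J^-]=0$.
Applying~\eqref{eq:root} to $q(U,v)=\pr[v\in J^+\sm J^-\mid U]$ shows that $J^-=J^+$ almost surely.
This set is fixed by $\Phi$, and by~\eqref{eq:squeeze} no other set is.
\end{proof}

\section{Concentration via vertex deletion}\label{sec:conc}
Let $G$ be a finite graph, and write $f(G)=\E[X(G)]$.
Here $J^-=J^+=\gis(G)$, so the two sets $L_t^\pm$ coincide.
We denote this set by $L_t$, call its members \defn{live} at time $t$, and put $G^t=G[L_t]$.
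An arriving vertex is accepted if and only if it is live.
Subgraphs of $G$ always inherit its labelling.
For $S\subseteq V(G)$ let
\[
 w(S)=\sum_{xy\in E(G[S])}\frac{2}{d(x)+d(y)},
\]
where the degrees are taken in $G$.

\begin{lemma}\label{lem:delete}
Let $S\subseteq V(G)$, let $\gis=\gis(G)$ and $\gis'=\gis(G-S)$, and let $L_t,L_t'$ be the corresponding live sets.
Put $a_t(x)=\pr[x\in L_t\sd L_t']$. Then the following hold.
\begin{enumerate}
\item[\textup{(i)}] $\pr[x\in\gis\sd\gis']=\int_0^\infty a_t(x)\,dt$ for every vertex $x$.
\item[\textup{(ii)}] There are numbers $0\le F_t(y,x)\le a_t(y)$ such that
\[
 \frac{d}{dt}a_t(x)\le\sum_{y\sim x}\bigl(F_t(y,x)-F_t(x,y)\bigr)-a_t(x).
\]
\item[\textup{(iii)}] $\E|\gis\sd\gis'|\le|S|-w(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_t=L_t\sd L_t'$ and $C_t=L_t\cap L_t'$, and note that $A_0=S$.
We have $x\in\gis\sd\gis'$ if and only if $x\in A_{\sigma_x}$, so (i) follows from Lemma~\ref{lem:rate}.

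Say that two vertices of $A_t$ are \emph{on the same side} if both are in $L_t$ or both are in $L_t'$.
A vertex $x$ enters $A_t$ precisely when it is in $C_t$ and one of its neighbours in $A_t$ arrives.
It leaves $A_t$ precisely when the arriving vertex is $x$ itself, a neighbour in $C_t$, or a neighbour in $A_t$ on the same side.
Let $F_t(y,x)=\pr[y\in A_t,\ x\in C_t]$, and let $\ell_t(x)$ be the sum over $y\sim x$ of the probability that $x$ and $y$ are in $A_t$ and on the same side.
These functions are continuous in $t$, as $(L_t,L_t')$ is a finite Markov chain.
Lemma~\ref{lem:rate} gives
\[
 \frac{d}{dt}a_t(x)=\sum_{y\sim x}\bigl(F_t(y,x)-F_t(x,y)\bigr)-a_t(x)-\ell_t(x),
\]
which proves (ii).

When we sum this identity over $x$, the terms $F_t$ cancel.
Integrating over $t$ and using (i), we get
\[
 \E|\gis\sd\gis'|=|S|-\int_0^\infty\sum_x\ell_t(x)\,dt .
\]
If $xy$ is an edge inside $S$, then both its ends stay in $L_t\sm L_t'$ until some vertex of $N(x)\cup N(y)$ arrives.
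This edge thus contributes at least $2e^{-(d(x)+d(y))t}$ to $\sum_x\ell_t(x)$, and (iii) follows.
\end{proof}

Conditioned on $v$ arriving first, $X(G)$ is distributed as $1+X(G-N[v])$.
The resulting change in the expectation is
\[
 \xi_v(G)=1+f(G-N[v])-f(G)=f(G-N(v))-f(G),
\]
where the second equality holds because $v$ is isolated in $G-N(v)$.
Let $c_n=1-2/n$.

\begin{claim}\label{cl:xi}
If $G$ has $n\ge2$ vertices, then $|\xi_v(G)|\le c_nd(v)-w(N(v))$ for every vertex $v$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:delete} with $S=N(v)$, and let $p=\E|\gis\sm\gis'|$ and $q=\E|\gis'\sm\gis|$.
With probability $d(v)/n$ the first vertex of $G$ lies in $S$.
In that case it belongs to $\gis\sm\gis'$, while $v$ belongs to $\gis'\sm\gis$.
Hence $p,q\ge d(v)/n$, and
\[
 |\xi_v(G)|=p+q-2\min\{p,q\}\le d(v)-w(N(v))-2d(v)/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
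We use induction on $n$.
Graphs with at most one vertex have no edges and no variance, and $c_n$ is increasing, so we may assume that $\Var X(G-N[v])\le c_n^2\,e(G-N[v])$ for every $v$.
Conditioning on the first vertex,
\begin{equation}\label{eq:total}
 \Var X(G)=\frac1n\sum_v\xi_v(G)^2+\frac1n\sum_v\Var X(G-N[v]).
\end{equation}
Let $T$ be the number of triangles in $G$.
An edge $xy$ is missing from $G-N[v]$ if and only if $v\in N(x)\cup N(y)$, so
\begin{equation}\label{eq:edges}
 \sum_v\bigl(e(G)-e(G-N[v])\bigr)=\sum_{xy\in E(G)}|N(x)\cup N(y)|=\sum_vd(v)^2-3T.
\end{equation}
By Claim~\ref{cl:xi} we have $\xi_v(G)^2\le c_nd(v)\bigl(c_nd(v)-w(N(v))\bigr)$.
Furthermore,
\[
 \sum_vd(v)w(N(v))=2\sum_{\text{triangles }xyz}\left(\frac{d(x)}{d(y)+d(z)}+\frac{d(y)}{d(z)+d(x)}+\frac{d(z)}{d(x)+d(y)}\right)\ge3T,
\]
since each bracket is at least $3/2$ by Nesbitt's inequality.
Therefore $\sum_v\xi_v(G)^2\le c_n^2\sum_vd(v)^2-3c_nT$.
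Together with~\eqref{eq:total} and~\eqref{eq:edges}, this gives
\[
 \Var X(G)\le c_n^2\,e(G)-\frac{3c_n(1-c_n)}{n}\,T\le c_n^2\,e(G).
\]

The equality cases are clear when $n=2$ or $e(G)=0$, so suppose that equality holds with $n\ge3$ and $e(G)>0$.
Then $T=0$.
Also, every $G-N[v]$ is edgeless, because $c_k<c_n$ for $2\le k<n$.
Thus nonadjacency is an equivalence relation, and $G$ is a complete bipartite graph $K_{a,b}$.
Its variance is $ab(a-b)^2/n^2$, which equals $c_n^2ab$ if and only if $\min\{a,b\}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi_r(G,v)$ be the probability, over the labelling, that $v\in J_r$.
This is a bounded local function, and by~\eqref{eq:squeeze},
\[
 \frac1n\sum_v\phi_{2r}(G_n,v)\le\E[\iota(G_n)\mid G_n]\le\frac1n\sum_v\phi_{2r+1}(G_n,v).
\]
As $n\to\infty$, the expectations of the two bounds tend to $\pr[\rho\in J_{2r}]$ and $\pr[\rho\in J_{2r+1}]$.
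By Theorem~\ref{thm:unique}, both of these tend to $\iota(U,\rho)$ as $r\to\infty$.
Hence $\E[\iota(G_n)]\to\iota(U,\rho)$.
If $G_n$ converges locally in probability, then the bounds themselves converge in probability, and so $\E[\iota(G_n)\mid G_n]\to\iota(U,\rho)$ in probability and in $L^2$.

For every $D$ we have $e(G_n)\le Dn+h^2\le Dn+hn$, where $h$ counts the vertices of degree greater than $D$.
By Theorem~\ref{thm:var},
\[
 \E\bigl[\Var[\iota(G_n)\mid G_n]\bigr]\le\frac{\E[e(G_n)]}{n^2}\le\frac Dn+\pr[d(\rho_n)>D].
\]
Letting $n\to\infty$ and then $D\to\infty$ completes the proof.
\end{proof}

\section{Gaussian fluctuations}\label{sec:clt}
We will write $X(G)-f(G)$ as a martingale, and prove a law of large numbers for its quadratic variation.
The difficulty is that an increment is an expectation over the whole future, so it could be dominated by rare events in which one vertex affects many distant ones.
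Section~\ref{sec:range} rules this out.

\subsection{The increments}
For a vertex $v$, let $\sigma^v$ be the labelling obtained from $\sigma$ by adding to $\sigma_v$ an independent exponential variable of mean $1$.
Let $\gis$ and $\gis^v$ be the greedy sets for $\sigma$ and $\sigma^v$, and let $\Delta_v=\gis\sd\gis^v$.
Let $\cF_v$ be the $\sigma$-field generated by the graph and by $\sigma\wedge\sigma_v$, and define
\[
 Y_v=\E\bigl[\,|\gis\sm\gis^v|-|\gis^v\sm\gis|\ \big|\ \cF_v\bigr].
\]

Suppose first that $G$ is finite.
If $v\notin\gis$ then $\Delta_v=\varnothing$.
If $v\in\gis$ and $\sigma_v=t$, then the two runs agree before time $t$.
Given $\cF_v$, the remaining waiting times under $\sigma^v$ form a random labelling of $H=G^t$.
With respect to this labelling, the rest of $\gis^v$ is $\gis(H)$, and the rest of $\gis$ is $\gis(H-N_H(v))$.
Consequently,
\begin{equation}\label{eq:Y}
 Y_v=\one_{v\in\gis}\,\xi_v(G^{\sigma_v}).
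\end{equation}

\begin{claim}\label{cl:Y}
Let $G$ be finite.
Then $|Y_v|\le d(v)$, $\E|\Delta_v|\le d(v)$ and $\E[Y_v^2]\le d(v)$ for every $v$.
If $v_1,v_2,\dots$ are the accepted vertices in order of arrival, then $Y_{v_1},Y_{v_2},\dots$ (followed by zeros) is a martingale difference sequence with sum $X(G)-f(G)$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:delete}(iii), both $|Y_v|$ and $\E[\,|\Delta_v|\mid\cF_v]$ are at most $\one_{v\in\gis}\,d_{G^{\sigma_v}}(v)$.
This gives the first two bounds.
By Lemma~\ref{lem:rate} and~\eqref{eq:flux}, it also gives
\[
 \E[Y_v^2]\le d(v)\sum_{u\sim v}\int_0^\infty\pr[u,v\in L_t]\,dt=d(v)\,\pr[v\notin\gis]\le d(v).
\]
Let $H_0=G$ and $H_j=H_{j-1}-N[v_j]$.
Given $v_1,\dots,v_{j-1}$, the vertex $v_j$ is uniform in $H_{j-1}$.
By~\eqref{eq:Y} we have $Y_{v_j}=1+f(H_j)-f(H_{j-1})$, which has conditional mean zero, and the sum telescopes.
\end{proof}

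The same definitions make sense in a unimodular graph $(U,\rho)$.
Indeed, the law of $\sigma^v$ is absolutely continuous with respect to that of $\sigma$, so Theorem~\ref{thm:unique} applies to both labellings.
In particular, for either labelling, each vertex has the same status in $B_U(v,R)$ as in $U$ once $R$ is large enough.
Applying Claim~\ref{cl:Y} to these balls and using Fatou's lemma, we obtain
\begin{equation}\label{eq:finite}
 \E[\,|\Delta_v|\mid U]\le d(v).
\end{equation}
So $Y_v$ is well defined. We will prove Theorem~\ref{thm:clt} with
\begin{equation}\label{eq:s}
 s^2=\E[Y_\rho^2].
\end{equation}

\subsection{The range of influence}\label{sec:range}
For a finite graph $H$, let $z_k(H,v)$ be the expected number of vertices of $\gis(H)\sd\gis(H-N(v))$ at distance greater than $k$ from $v$ in $H$.
Lemma~\ref{lem:delete}(ii) says that discrepancies spread like a killed random walk that crosses each edge at rate at most $1$.
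We control the distance it travels by an entropy estimate.

\begin{lemma}\label{lem:range}
For each $\lambda>0$ there are numbers $\eps_k(\lambda)$, tending to $0$ as $k\to\infty$, such that every finite graph $H$ satisfies
\[
 \sum_vz_k(H,v)\le\eps_k(\lambda)\sum_xe^{\lambda d(x)}.
\]
\end{lemma}
\begin{proof}
Put $\Lambda=\sum_xe^{\lambda d(x)}$, so that $\sum_xd(x)\le\Lambda/\lambda$.
Let $a^v_t$ and $F^v_t$ be given by Lemma~\ref{lem:delete} for $S=N(v)$.
Set
\[
 p_t=\sum_va_t^v,\qquad \bar F_t=\sum_vF_t^v,\qquad R_t=\sum_xd(x)p_t(x).
\]
Then $p_0(x)=d(x)$ and $\bar F_t(y,x)\le p_t(y)$.
Summing Lemma~\ref{lem:delete}(ii) over $v$ and $x$ shows that $\sum_xp_t(x)\le e^{-t}\Lambda/\lambda$.
Below, $(y,x)$ ranges over ordered pairs of adjacent vertices.

We first bound $R_t$.
Let $\psi(p)=(1+p)\log(1+p)$ and $\cE_t=\sum_x\psi(p_t(x))$.
As $\psi'(p)=1+\log(1+p)\ge0$, Lemma~\ref{lem:delete}(ii) yields
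\[
 \frac{d}{dt}\cE_t\le\sum_{(y,x)}\bar F_t(y,x)\log\frac{1+p_t(x)}{1+p_t(y)}
 \le\sum_{(y,x)}p_t(y)\,\frac{p_t(x)}{1+p_t(y)}\le R_t .
\]
For $a,b\ge0$ we have $ab\le e^a+\psi(b)$, since $\sup_a(ab-e^a)\le b\log b-b$.
Taking $a=\lambda d(x)$ and $b=p_t(x)$ and summing gives $\lambda R_t\le\cE_t+\Lambda$.
By Gr\"onwall's inequality, $\cE_t+\Lambda\le e^{t/\lambda}(\cE_0+\Lambda)$.
Also $\cE_0+\Lambda\le C_\lambda\Lambda$, where $C_\lambda=1+\sup_{d\ge0}\psi(d)e^{-\lambda d}$.
Hence, for every $\tau\ge0$,
\begin{equation}\label{eq:R}
 \int_0^\tau R_t\,dt\le C_\lambda e^{\tau/\lambda}\Lambda .
\end{equation}

Now let $k\ge1$, let $h_v(x)=\min\{1,\dist(v,x)/k\}$, and let $m_t=\sum_{v,x}h_v(x)a_t^v(x)$.
By Lemma~\ref{lem:delete}(i), $\sum_vz_k(H,v)\le\int_0^\infty m_t\,dt$.
The function $h_v$ is nonnegative and changes by at most $1/k$ along an edge, so Lemma~\ref{lem:delete}(ii) gives
\[
 \frac{d}{dt}m_t\le\frac1k\sum_{(y,x)}\bar F_t(y,x)-m_t\le\frac{R_t}{k}-m_t .
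\]
Thus $\int_0^\tau m_t\,dt\le m_0+\frac1k\int_0^\tau R_t\,dt$, and $m_0=\sum_vd(v)/k$.
For $t\ge\tau$ we use $m_t\le\sum_xp_t(x)$.
With~\eqref{eq:R}, we arrive at
\[
 \sum_vz_k(H,v)\le\left(\frac1{\lambda k}+\frac{C_\lambda e^{\tau/\lambda}}{k}+\frac{e^{-\tau}}{\lambda}\right)\Lambda .
\]
It remains to take $\tau=(\lambda/2)\log k$.
\end{proof}

We do not assume that $G$ has exponential degree moments.
The algorithm creates them at any positive time, by the well-known degree reduction property of the greedy order (see, e.g.,~\cite{BFS12}).

\begin{claim}\label{cl:range}
For every $D$ there are numbers $\delta_k(D)$, tending to $0$ as $k\to\infty$, such that every $n$-vertex graph $G$ satisfies
\[
 \frac1n\sum_{v:\,d(v)\le D}\E|\Delta_v\sm B_G(v,k)|\le\delta_k(D).
\]
\end{claim}
\begin{proof}
Fix a vertex $x$ and $j\ge0$, and let $g(t)$ be the probability that, at time $t$, the vertex $x$ is live and has at least $j$ live neighbours.
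Once this property fails it fails forever, and while it holds it is destroyed by the arrival of any live neighbour.
Thus $g'\le-jg$, and $g(t)\le e^{-jt}$.
It follows that for $t>0$,
\begin{equation}\label{eq:moment}
 \E\sum_{x\in L_t}e^{t\,d_{G^t}(x)/2}\le\frac{n}{1-e^{-t/2}} .
\end{equation}
Distances in $G^t$ are at least those in $G$.
By the description of $\Delta_v$ preceding~\eqref{eq:Y}, and by Lemma~\ref{lem:rate},
\[
 \E|\Delta_v\sm B_G(v,k)|\le\int_0^\infty\E\bigl[\one_{v\in L_t}\,z_k(G^t,v)\bigr]\,dt .
\]
If $d(v)\le D$ then the integrand is at most $De^{-t}$, by Lemma~\ref{lem:delete}(iii).
Using also Lemma~\ref{lem:range} and~\eqref{eq:moment}, we see that the claimed inequality holds with
\[
 \delta_k(D)=\int_0^\infty\min\left\{De^{-t},\ \frac{\eps_k(t/2)}{1-e^{-t/2}}\right\}dt .
\]
This tends to $0$ by dominated convergence.
\end{proof}

\subsection{The central limit theorem}
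For fixed $D$ let $\theta_v(y)=\one_{d(v)\le D}\min\{y^2,D^2\}$.

\begin{claim}\label{cl:qv}
If $G_n$ are deterministic and $G_n\toloc(U,\rho)$, then $\frac1n\sum_{v\in V(G_n)}\theta_v(Y_v)\to\E[\theta_\rho(Y_\rho)]$ in $L^1$.
\end{claim}
\begin{proof}
Define $Y_v^k$ in the same way as $Y_v$, but counting only vertices of $B(v,k)$.
Define $Y_v^{k,r}$ in the same way as $Y_v^k$, but with the sets $J_r$ of the two labellings in place of $\gis$ and $\gis^v$.
Then $\theta_v(Y_v^{k,r})$ is a bounded function of the labelled ball of radius $k+r$ around $v$.
Its values at vertices more than $2(k+r)$ apart are independent, and by local convergence all but $o(n^2)$ pairs of vertices are that far apart.
Therefore
\begin{equation}\label{eq:localLLN}
 \frac1n\sum_v\theta_v(Y_v^{k,r})\to\E[\theta_\rho(Y_\rho^{k,r})]\quad\text{in }L^2.
\end{equation}

Let $N_v^{k,r}$ be the number of vertices of $B(v,k)$ in $J_r\sd J_{r+1}$, added up over the two labellings.
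The greedy set lies between $J_r$ and $J_{r+1}$, and $\theta_v$ is $2D$-Lipschitz with values in $[0,D^2]$.
Hence
\begin{equation}\label{eq:errors}
 |\theta_v(Y_v)-\theta_v(Y_v^{k,r})|\le 2D\,\one_{d(v)\le D}\,\E\bigl[\,|\Delta_v\sm B(v,k)|\ \big|\ \cF_v\bigr]+\min\bigl\{D^2,\,2D\,\E[N_v^{k,r}\mid\cF_v]\bigr\}.
\end{equation}
Take expectations, with $v=\rho_n$ in $G_n$ or with $v=\rho$ in $U$.
The expectation of the first term tends to $0$ as $k\to\infty$: uniformly in $n$ by Claim~\ref{cl:range}, and in $U$ by~\eqref{eq:finite} and dominated convergence.
The second term is a bounded local function, so its expectation in $G_n$ tends to its expectation in $U$.
For fixed $k$ the latter tends to $0$ as $r\to\infty$, because $N_\rho^{k,r}\le2|B_U(\rho,k)|$ and $N_\rho^{k,r}\to0$ almost surely, by Theorem~\ref{thm:unique}.
The claim now follows from~\eqref{eq:localLLN} and~\eqref{eq:errors}, on choosing first $k$, then $r$, and then $n$ large.
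\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Claim~\ref{cl:Y} we have $\theta_v(Y_v)=Y_v^2$ when $d(v)\le D$, and
\begin{equation}\label{eq:tail}
 \frac1n\sum_{v:\,d(v)>D}\E[Y_v^2]\le\frac1n\sum_{v:\,d(v)>D}d(v)\longrightarrow\E[d(\rho)\one_{d(\rho)>D}].
\end{equation}
The convergence here uses the assumption on the average degree, and the limit tends to $0$ as $D\to\infty$.
By Claims~\ref{cl:Y} and~\ref{cl:qv}, the numbers $\E[\theta_\rho(Y_\rho)]$ are at most $\E[d(\rho)]$, and they increase to $s^2=\E[Y_\rho^2]$ as $D\to\infty$.
Combining Claim~\ref{cl:qv} with~\eqref{eq:tail}, we conclude that
\[
 \frac1n\sum_vY_v^2\to s^2\quad\text{in }L^1 .
\]
Martingale differences are orthogonal, so $\Var X(G_n)/n\to s^2$.
Since $\max_vY_v^2\le D^2+\sum_{d(v)>D}Y_v^2$, it also follows from~\eqref{eq:tail} that $\E[\max_vY_v^2]=o(n)$.

If $s=0$, the convergence in distribution follows from that of the variance.
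If $s>0$, we use McLeish's theorem \cite[Theorem~2.3]{McL74}: a martingale difference array $(Z_{n,j})$ for which $\E[\max_jZ_{n,j}^2]\to0$ and $\sum_jZ_{n,j}^2\to1$ in probability has asymptotically standard normal row sums.
By Claim~\ref{cl:Y} it applies to $Z_{n,j}=Y_{v_j}/(s\sqrt n)$.

It remains to decide when $s>0$.
By~\eqref{eq:finite}, the maximal independent sets $\gis$ and $\gis^\rho$ of $U$ differ in finitely many vertices.
So if almost surely there is no pair $M,M'$ as in the theorem, then $Y_\rho=0$ and $s=0$.

Conversely, fix a realisation of $U$ that has such a pair, and let $W=V(U)\sm N[M\cap M']$.
Every vertex of $W$ is in or adjacent to $M\sm M'$, so $W$ is finite.
The sets $M\sm M'$ and $M'\sm M$ are maximal independent sets of $U[W]$ of different sizes.
Each of them is the output of some ordering, whence $\Var X(U[W])>0$.

Choose a finite set $Q\subseteq M\cap M'$ that contains a neighbour of each vertex of $N(W)\sm W$.
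Let $\mathcal A$ be the event that the labels in $Q$ are smaller than $1$, and all other labels in $N[Q]\cup W$ are greater than $1$.
It has positive probability, and it belongs to $\cF_v$ for every $v\in W$.
On $\mathcal A$ all of $Q$ is accepted and all of $N(W)\sm W$ is rejected.
Hence the greedy set restricts to $\gis(U[W])$ on $W$ and, by uniqueness, delaying a vertex of $W$ changes nothing outside $W$.
Thus on $\mathcal A$ the variables $Y_v$, $v\in W$, coincide with those of the finite graph $U[W]$.
Given $\mathcal A$, the labels in $W$, decreased by $1$, form a random labelling.
So Claim~\ref{cl:Y} gives $\sum_{v\in W}\E[Y_v^2\mid\mathcal A]=\Var X(U[W])>0$.
If such realisations have positive probability, then~\eqref{eq:root}, applied to $q(U,v)=\E[Y_v^2\mid U]$, shows that $s>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Any sequence of finite graphs with uniformly integrable degrees has a locally convergent subsequence~\cite{BLS15}.
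Along it, the average degree tends to $\E[d(\rho)]<\infty$ by uniform integrability.
Hence every subsequence of $G_n$ has a further subsequence to which Theorem~\ref{thm:clt} applies, and $s>0$ there because $\Var X(G_n)=\Omega(n)$.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{Preferential attachment graphs}
By~\eqref{eq:mtp}, the expected number of paths of length $2$ starting at the root of a local limit is $\E[d(\rho)(d(\rho)-1)]$.
So subfactorial path growth fails whenever $\E[d(\rho)^2]=\infty$.

Consider the Barab\'asi--Albert graph with $m$ edges per new vertex, with loops and repeated edges erased.
It converges locally in probability to the P\'olya point tree (see~\cite{BBCS14} and \cite[Chapter~5]{vdH24}).
The degree of the root equals $k\ge m$ with probability $2m(m+1)/(k(k+1)(k+2))$, so it has mean $2m$ and infinite variance.
Theorem~\ref{thm:main} shows that the greedy independence ratio nevertheless converges in probability to a constant.
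The average degree is at most $2m$, and so by local convergence it tends to $2m$ in probability.
Passing to almost surely convergent subsequences, we see that the conclusion of Theorem~\ref{thm:clt} also holds, conditionally on the graph and in probability.

\subsection{A limit with explosive growth}\label{sec:explosive}
Let $(b_k)_{k\ge0}$ and $(c_k)_{k\ge0}$ be sequences of positive integers; in this section and the next, $c_k$ always refers to such a sequence.
Take a tree with levels $0,\dots,K$, which has a single node on level $K$, and in which each node on level $k+1$ has $c_k$ children on level $k$.
Replace each node on level $k$ by a \defn{block} of $b_k$ vertices.
The number of vertices on level $k$ is then proportional to
\[
 \omega_k=\frac{b_k}{c_0c_1\cdots c_{k-1}} .
\]
Join adjacent blocks by some rule that depends only on their levels.
If $\sum_k\omega_k<\infty$, then the resulting sequence converges locally as $K\to\infty$.
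Indeed, the level of a uniform vertex converges in distribution, and the ball of radius $r$ around a vertex on level $k$ is the same for all $K>k+r$.

Now join adjacent blocks by complete bipartite graphs, and take $b_0=1$, $b_{k+1}=2^{k+2}b_k$ and $c_k=2^{k+1}b_{k+1}b_{k+2}$.
The number of edges between levels $k$ and $k+1$ is proportional to $\omega_kb_{k+1}$, which is at most $2^{-k}$ for $k\ge1$.
So the sequence converges locally, and its average degree tends to $\E[d(\rho)]<\infty$.
Both Theorem~\ref{thm:main} and Theorem~\ref{thm:clt} apply.

On the other hand, the root of the limit is on level $0$ with positive probability.
In that case, the smallest labels in its block and in the successive ancestors of its block form a decreasing sequence with probability at least $1-\sum_kb_k/b_{k+1}=1/2$.
The vertices carrying these labels form an infinite decreasing path from the root, so the limit does not have nonexplosive growth.

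\section{Hypergraphs}\label{sec:hyper}
Local convergence of hypergraphs is defined as for graphs, with two vertices at distance $1$ if they share a hyperedge.
The reason for Proposition~\ref{prop:hyper} is that in a hypergraph a small set of vertices can control a much larger one.

\begin{proof}[Proof of Proposition~\ref{prop:hyper}]
We use the blocks of Section~\ref{sec:explosive}.
With $s_j=2^{j+7}$, let $b_0=2$ and
\[
 b_{2j+1}=s_j^3\,b_{2j},\qquad b_{2j+2}=s_j\,b_{2j+1},\qquad c_{2j}=s_j^5,\qquad c_{2j+1}=1 .
\]
The hyperedges of $H_K$ are all triples that consist of one vertex from a block on an odd level and two vertices from an adjacent block.
We have $\omega_{2j+1}\le\omega_{2j+2}=\omega_{2j}/s_j$, so $\sum_{k\ge1}\omega_k\le2\omega_0/127$.
Thus $H_K$ converges locally, and more than a $0.98$ fraction of its vertices are on level $0$.

Give the blocks on odd levels threshold $1$ and those on even levels threshold $2$.
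Call a block \emph{active} if the number of its accepted vertices reaches its threshold.
The accepted set contains no hyperedge precisely when no two adjacent blocks are active.
Say that a block \emph{arrives} when the number of its vertices that have arrived reaches its threshold.
Vertices that come before the arrival of their block are always accepted.
When a block arrives and none of its neighbours is active, it becomes active, and all its vertices are eventually accepted.
Otherwise all its remaining vertices are rejected.

A block on level $2j+1$ is preceded by a given child only if the first two vertices of their union belong to the child.
So it is preceded by some child with probability at most $c_{2j}(b_{2j}/b_{2j+1})^2=1/s_j$.
A block on level $2j+2$ is preceded by its only child only if one of the first two vertices of their union belongs to the child.
This has probability at most $2b_{2j+1}/b_{2j+2}=2/s_j$.

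Fix a block on level $0$.
With probability at least $1-\sum_j3/s_j>0.95$, each of its proper ancestors arrives before all of that ancestor's children.
On this event the top block is active, and the blocks on the path down from it are alternately inactive and active.
So our block is active if $K$ is even and inactive if $K$ is odd.
Both of its vertices are accepted in the first case, and only one in the second.
Hence $\E[\iota(H_K)]\ge0.98\cdot0.95>0.9$ for even $K$, and $\E[\iota(H_K)]\le0.02+1.05/2<0.6$ for odd $K$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:open}
\paragraph{Growing average degree}
Theorem~\ref{thm:var} holds at every density, whereas Theorem~\ref{thm:clt} requires a bounded average degree and gives no rate of convergence.
By Claim~\ref{cl:Y}, the martingale increments are bounded by the maximum degree $\Delta(G)$.
Is $X(G_n)$ asymptotically normal whenever $\Var X(G_n)/\Delta(G_n)^2\to\infty$?

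\paragraph{The number of rounds}
The proof of Theorem~\ref{thm:unique} does not say how long it takes to decide the root.
It would be interesting to find the best bound on $\pr[\rho\in J_r\sd J_{r+1}]$ in terms of the distribution of $d(\rho)$ alone.

\paragraph{Linear hypergraphs}
The hypergraphs in Proposition~\ref{prop:hyper} have large codegrees.
We do not know whether Theorem~\ref{thm:main} extends, without a growth assumption, to linear $3$-uniform hypergraphs.

\end{document}
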